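\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\T}{\Theta}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newtheorem{theoremi}{Theorem}
\newtheorem{corollaryi}[theoremi]{Corollary}
\newtheorem{propositioni}[theoremi]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Second order theta divisors and difference varieties]
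{Multiplicities of second order theta divisors along difference varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The problem treated here is that of comparing the multiplicities of a
second order theta divisor on a jacobian along the difference varieties
of the curve.

Let $C$ be a smooth curve of genus $g\geq 2$ with jacobian $JC$, let
$\T$ be a symmetric theta divisor on $JC$ and put $\G=H^0(JC,2\T)$. For
$a\geq 0$, the $a$-th difference variety is
\[
C_a-C_a:=\{\cO_C(x_1+\dots+x_a-y_1-\dots-y_a) : x_i,y_i\in C\}\subset JC ,
\]
so that $C_0-C_0=\{0\}$. For $m\geq 1$, let $\G(a,m)\subset\G$ be the
space of sections with multiplicity at least $m$ at every point of
$C_a-C_a$. All elements of $\G$ are even, hence
$\G(0,2j-1)=\G(0,2j)$. The space $\G(0,3)=\G(0,4)$ is usually called
$\G_{00}$.

A theorem of Fay (\cite{fay84} Theorem 2.5, see also
\cite{geemengeer86} and \cite{welters86} Proposition 4.8) states that
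\[
\G(0,3)=\G(1,1).
\]
This equality, between a condition at one point and a condition along
the surface $C-C$, underlies the approach of van Geemen and van der
Geer to the Schottky problem \cite{geemengeer86}. In the introduction
of \cite{paulyprev}, Pauly and Previato ask whether it admits
generalizations. Using identities of Gunning \cite{gunning86} and the
methods of van Geemen and Izadi \cite{geemenizadi}, they treat the next
few spaces. For $C$ non-hyperelliptic, with $I_2$ the space of quadrics
containing the canonical curve, they prove (\cite{paulyprev} Theorems
1.1, 1.2 and 1.3) that
\begin{itemize}
\item $\G(1,1)/\G(1,2)\cong\bigwedge^3H^0(\omega_C)$,
\item $\G(1,2)/\G(2,1)\cong S^2I_2$ if $C$ is not trigonal,
\item $\G(2,1)\subset\G(0,6)\subset\G(1,2)$.
\end{itemize}
We do not know of comparable results for $a\geq 3$. We answer the
question of Pauly and Previato for all the spaces $\G(a,m)$: Fay's
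equality is the first member of one of three infinite series of
equalities, and, apart from those due to evenness, no other equality
between two of these spaces holds for all curves.
\vskip15pt

In Section \ref{secinv} we prove

\begin{theoremi}\label{thmincl}
Let $C$ be any smooth curve of genus $g\geq2$. Let $a>b\geq 0$ and
$m\geq 1$, and put $m'=m+2(a-b)$.
\begin{enumerate}
\item If $b\leq m$, then $\G(a,m)\subset\G(b,m')$.
\item If $a\geq m'-2$, then $\G(b,m')\subset\G(a,m)$.
\end{enumerate}
\end{theoremi}

Both hypotheses are satisfied when $(a,b,m)$ is $(d,d-1,d)$,
$(d,d-1,d-1)$ or $(d,d-2,d-2)$. Writing $\mult_aD$ for the multiplicity
of $D$ along $C_a-C_a$, we obtain

\begin{corollaryi}\label{corequiv}
For every $D\in|2\T|$,
\begin{align*}
\mult_dD\geq d &\iff \mult_{d-1}D\geq d+2 && (d\geq 1),\\
\mult_dD\geq d-1 &\iff \mult_{d-1}D\geq d+1 && (d\geq 2),\\
\mult_dD\geq d-2 &\iff \mult_{d-2}D\geq d+2 && (d\geq 3).
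\end{align*}
\end{corollaryi}

The first series begins with Fay's theorem. The second begins with the
statement that $D$ contains $C_2-C_2$ exactly when it has multiplicity
at least $3$ along $C-C$; this case is close to Gunning's identities
(\cite{gunning86} Corollary 5, recalled in \cite{paulyprev} Section 3).
The third begins with the statement that $D$ contains $C_3-C_3$ exactly
when it has multiplicity at least $5$ along $C-C$.

Theorem \ref{thmincl} and Corollary \ref{corequiv} are optimal in the
following sense (see Section \ref{secgen}).

\begin{theoremi}\label{thmsharp}
Fix distinct pairs $(a,m)$ and $(b,m')$ with $a\geq b\geq0$ and
$m,m'\geq1$. Let $C$ be a general curve of sufficiently large genus.
\begin{enumerate}
\item If $m'=m+2(a-b)$, each of the two inclusions of Theorem
\ref{thmincl} is false when its numerical hypothesis is not satisfied.
\item We have $\G(a,m)=\G(b,m')$ only if this follows from Corollary
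\ref{corequiv} and the equalities $\G(0,2j-1)=\G(0,2j)$.
\end{enumerate}
\end{theoremi}

In particular, for $d\geq 4$, containing $C_d-C_d$ is not equivalent to
any other single multiplicity condition along a difference variety.

The proof of Theorem \ref{thmsharp} also gives the leading term of the
codimension of each $\G(a,m)$. Let $\La_n$ be the set of partitions
$\la=(\la_1\geq\la_2\geq\la_3\geq0)$ of $n$ whose three parts have the
same parity, necessarily that of $n$. For $0\leq c\leq n$ with
$c\equiv n \bmod 2$, put
\[
\La_n(c):=\{\la\in\La_n : \la_3\leq c\leq\la_1\}.
\]
Let $[\la]$ be the irreducible representation of the symmetric group
$\fS_n$ attached to $\la$ and, for $\Sigma\subset\La_n$, put
$d(\Sigma):=\sum_{\la\in\Sigma}\dim[\la]$.

\begin{theoremi}\label{thmdim}
Fix $a\geq0$ and $m\geq1$, and put $n=2a+m-1$. For a general curve of
genus $g$,
\[
\codim_{\G}\G(a,m)=d\big(\La_n(m-1)\big)\binom gn+O(g^{n-1}).
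\]
In particular, for $a\geq1$, the linear span of the image of $C_a-C_a$
in $|2\T|^*$ has dimension $g^{2a}/(2\,(a!)^2)+O(g^{2a-1})$.
\end{theoremi}

The upper bounds hold for all curves. They come from the decreasing
filtration of $\G$ by the spaces
$F^n:=\bigcap_{0\leq 2a<n}\G(a,n-2a)$, with $F^0=\G$. Denoting by
$S_\la$ the Schur functor, we have (see Section \ref{secinv})

\begin{propositioni}\label{propgr}
For every smooth curve of genus $g\geq 2$ and every $n\geq0$, there is
an injective linear map
\[
F^n/F^{n+1}\longrightarrow\bigoplus_{\la\in\La_n}S_\la H^0(\omega_C).
\]
\end{propositioni}

For $n=2,3,4$ the target is $S^2H^0(\omega_C)$,
$\bigwedge^3H^0(\omega_C)$ and $S^2S^2H^0(\omega_C)$, in agreement with
\cite{paulyprev}. We do not determine the lower order terms in Theorem
\ref{thmdim}, nor do we classify the strict inclusions between spaces
with different values of $2a+m$.

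To prove these results, we assemble the pull-backs to $C^n$ of a
section $s\in\G$ and of its derivatives, by all the difference maps,
into a single tensor on $\mathfrak{sl}_2^{\otimes n}$, and we show that
this tensor is $SL_2$-invariant. As is done on the square of a curve in
\cite{welters86} and in \cite{izadi} Lemma 2.3, we compute on sums of
two translates of the theta divisor and extend by linearity. The
symmetry itself is known in other guises. The tensor is the correlation
function of the currents of the level one $\mathfrak{sl}_2$ theory, and
its two expressions in Section \ref{secpull} correspond to the
fermionic construction of these currents and to that of Frenkel and Kac
\cite{frenkelkac}. Geometrically, $SL_2$ acts as automorphisms of the
trivial bundle of rank $2$ (compare \cite{geemenizadi}). Our proofs do
not depend on these interpretations.

\vskip20pt

\begin{center}
{\sc Notation and conventions}
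\end{center}

We work over $\bC$. Curves are projective and connected. A statement
holds for a general curve of genus $g$ if it holds on a dense Zariski
open subset of the moduli space. The constants in $O(\cdot)$ depend
only on $n$.

We put $\fg=\mathfrak{sl}_2(\bC)$, with basis
\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
We denote by $\Inv_n$ the space of linear forms on $\fg^{\otimes n}$
which are invariant under conjugation by $SL_2$. A {\em tensor of type
$(a,c)$} is a product $A_1\otimes\dots\otimes A_n$, with $n=2a+c$, in
which $a$ factors are equal to $e$, $a$ to $f$ and $c$ to $h$, in any
order. By invariance under the diagonal torus, an element of $\Inv_n$
vanishes on products with unequal numbers of factors $e$ and $f$. It is
therefore determined by its values on the tensors of the various types
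$(a,c)$.

\section{Preliminaries}\label{prelim}

Let $\tC$ be the universal cover of $C$, let
$\omega=(\omega_1,\dots,\omega_g)$ be a normalized basis of abelian
differentials and let $\theta$ be Riemann's theta function. We identify
$\G$ with the space of entire functions on $\bC^g$ having the factor of
automorphy of $\theta^2$. For $x,y\in\tC$, we write $x-y$ for
$\int_y^x\omega\in\bC^g$ in the argument of a theta function. For
$z\in\tC$ with a chosen local coordinate, $\omega(z)$ is a vector of
$\bC^g$, and $\partial_z$ denotes differentiation in this direction.
The vectors $\omega(z)$ span $\bC^g$.

\begin{lemma}\label{lemmult}
\begin{enumerate}
\item A section $s$ is in $\G(a,m)$ if and only if
\[
(\partial_{z_1}\cdots\partial_{z_c}s)\Big(\sum_{i=1}^a(x_i-y_i)\Big)=0
\]
for all $c<m$ and all points $x_i,y_i,z_l\in\tC$ with distinct images
in $C$.
\item For $a,m\geq1$, we have $\G(a,m)\subset\G(a-1,m+1)$.
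\end{enumerate}
\end{lemma}

{\em Proof :} The first part follows by continuity from the fact that
the $\omega(z)$ span $\bC^g$. For the second, let $s\in\G(a,m)$ and let
$u\in\bC^g$ lie over $C_{a-1}-C_{a-1}\subset C_a-C_a$. The derivatives
of $s$ of order $<m$ vanish at $u$. If $s'$ is a derivative of order
$m-1$, then $s'(u+x-y)=0$ for all $x,y\in\tC$. Differentiating in $x$
at $x=y$ gives $\partial_ys'(u)=0$ for all $y$. So the derivatives of
order $m$ also vanish at $u$. \qed
\vskip10pt

For $\zeta\in\bC^g$ with $\theta(\zeta)\neq0$, put
\[
\theta_\zeta(u):=\theta(\zeta+u)/\theta(\zeta),\qquad
s_\zeta(u):=\theta_\zeta(u)\,\theta_\zeta(-u).
\]
Riemann's addition formula reads
$\theta(\zeta+u)\theta(\zeta-u)=\sum_i\vartheta_i(\zeta)\vartheta_i(u)$
for a suitable basis $(\vartheta_i)$ of $\G$. Hence {\em the functions
$s_\zeta$ span $\G$}.

Let $\xi$ be a line bundle with $H^0(\xi)=H^1(\xi)=0$ on a smooth or
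nodal curve. For each smooth point $y$, the map
$H^0(\xi(y))\to\xi(y)|_y$ is an isomorphism. Its inverse defines the
{\em Szeg\H{o} kernel} $S_\xi(x,y)$, a meromorphic section of
$\xi\boxtimes(\omega_C\otimes\xi^{-1})$ on the square of the smooth
locus. Its only pole is on the diagonal, where it has the form
$(1/(x-y)+\text{holomorphic})\,dy$ in a local coordinate. By cohomology
and base change, $S_\xi$ varies algebraically in families of pairs
$(C,\xi)$.

Let $C$ be smooth and let $E(x,y)=-E(y,x)$ be the prime form, with its
sign chosen so that $E(x,y)/(x-y)\to1$ on the diagonal. The Szeg\H{o}
kernels of $C$ are the kernels
\[
S_\zeta(x,y)=\theta_\zeta(x-y)/E(x,y)
\]
(see \cite{fay73} Chapter II). Fay's determinant formula (\cite{fay73}
Corollary 2.19) states that
\begin{multline}\label{fayformula}
\det\big(S_\zeta(x_i,y_j)\big)_{1\leq i,j\leq k}\\
=\theta_\zeta\Big(\sum_{i=1}^k(x_i-y_i)\Big)
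\prod_{i=1}^k\frac1{E(x_i,y_i)}
\prod_{i<j}\frac{E(x_i,x_j)E(y_j,y_i)}{E(x_i,y_j)E(x_j,y_i)}\; .
\end{multline}
Note that the factor of index $(i,j)$ in the last product equals $1$
when $x_i=y_i$ or $x_j=y_j$.

\section{Pull-backs of theta functions to $C^n$}\label{secpull}

For $\sigma\in\fS_n$, let $\tr_\sigma(A_1\otimes\dots\otimes A_n)$ be
the product, over the cycles $(i,\sigma i,\sigma^2i,\dots)$ of
$\sigma$, of the traces $\tr(A_iA_{\sigma i}A_{\sigma^2i}\cdots)$. For
an $n\times n$ matrix $M$, define
\[
\tau(M):=\sum_{\sigma\in\fS_n}\sgn(\sigma)
\Big(\prod_{i=1}^nM_{i,\sigma i}\Big)\tr_\sigma\;\in\Inv_n .
\]
The elements of $\fg$ have trace zero, so only permutations without
fixed points contribute. Hence $\tau(M)$ does not depend on the
diagonal entries of $M$. For two lists of indices $I,J$ of the same
length, let $M(I\,|\,J)$ be the minor of $M$ with rows $I$ and columns
$J$.

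\begin{lemma}\label{lemtau}
\begin{enumerate}
\item The forms $\tau(M)$ span $\Inv_n$.
\item Let $A$ be a tensor of type $(a,c)$, and let $X$, $Y$, $Z$ be the
lists of the positions of $e$, $f$, $h$ in $A$. Then
\[
\tau(M)(A)=(-1)^a\sum_{Z=L\sqcup L'}(-1)^{|L|}\,
M(X,L\,|\,Y,L)\;M(Y,L'\,|\,X,L').
\]
\end{enumerate}
\end{lemma}

{\em Proof :} 1. An element of $\Inv_n$ extends to an invariant form on
$\mathfrak{gl}_2^{\otimes n}$, and the $\tr_\sigma$ span the space of
such forms (\cite{procesi} Section 1). Each $\tr_\sigma$ is
$\pm\tau(M)$ for a permutation matrix $M$.

2. We have
$\tr_\sigma(A)=\sum_\epsilon\prod_i(A_i)_{\epsilon(i),\epsilon(\sigma i)}$,
where $\epsilon$ runs over the maps $\{1,\dots,n\}\to\{1,2\}$. A term
can be nonzero only if $\epsilon=1$ on $X$ and $\epsilon=2$ on $Y$.
Such an $\epsilon$ is determined by $L:=Z\cap\epsilon^{-1}(2)$. The
term equals $(-1)^{|L|}$ if $\sigma$ maps $X\cup L$ to $Y\cup L$ and
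$Y\cup L'$ to $X\cup L'$, and is zero otherwise. Summing over these
$\sigma$ gives the product of the two minors, multiplied by the sign
$(-1)^a$ of the permutation which exchanges the lists $X$ and $Y$. \qed
\vskip10pt

The next proposition is the main step.

\begin{proposition}\label{propT}
For each $n\geq0$ there is a linear map $s\mapsto T^n_s$ from $\G$ to
the space of meromorphic sections of
$\omega_C^{\boxtimes n}\otimes\Inv_n$ on $C^n$, with the following
properties.
\begin{enumerate}
\item For $s=s_\zeta$, we have
$T^n_s(p_1,\dots,p_n)=\tau\big((S_\zeta(p_i,p_j))_{i\neq j}\big)$.
\item Each $T_s^n$ is holomorphic off the diagonals, and is invariant
under simultaneous permutation of the points and of the factors of
$\fg^{\otimes n}$.
\item Let $p_1,\dots,p_n\in\tC$ have distinct images in $C$, and choose
local coordinates at these points. Let $A,X,Y,Z$ be as in Lemma
\ref{lemtau} and put $u=\sum_{i\in X}p_i-\sum_{i\in Y}p_i$. Then there
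are constants $\gamma_L$, independent of $s$, with $\gamma_Z\neq0$,
such that for all $s\in\G$
\begin{equation}\label{eqT}
T^n_s(p_1,\dots,p_n)(A)=\sum_{L\subset Z}\gamma_L\,
\Big(\prod_{l\in L}\partial_{p_l}\Big)s\,(u).
\end{equation}
\end{enumerate}
\end{proposition}

{\em Proof :} Fix the data of part 3, and fix $\zeta$. Let $p_l'$ be a
point near $p_l$ whose local coordinate exceeds that of $p_l$ by $t_l$.
Let $M$ be the matrix with $M_{ij}=S_\zeta(p_i,p_j)$ for $i\neq j$,
whose entry $M_{ll}$ is the constant term of the Laurent series
$S_\zeta(p_l',p_l)$ in $t_l$. For $L\subset Z$, put
$t^L=\prod_{l\in L}t_l$.

Let $\Delta_L(t)$ be the determinant in (\ref{fayformula}) whose rows
correspond to the points $p_i$ $(i\in X)$, $p'_l$ $(l\in L)$ and whose
columns correspond to the points $p_i$ $(i\in Y)$, $p_l$ $(l\in L)$.
The variable $t_l$ occurs only in the row of $p_l'$. Hence the constant
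term of $\Delta_L(t)$ is $M(X,L\,|\,Y,L)$.

By (\ref{fayformula}),
\[
\Phi(t):=t^Z\Delta_Z(t)
=\theta_\zeta\Big(u+\sum_{l\in Z}(p_l'-p_l)\Big)\,\kappa(t),
\]
where $\kappa$ is $t^Z$ times a quotient of products of prime forms. So
$\kappa$ is holomorphic near $0$, does not vanish at $0$ and does not
depend on $\zeta$. By the remark following (\ref{fayformula}), and
since $t_l/E(p_l',p_l)\to1$, setting $t_l=0$ for $l\notin L$ in
$\Phi(t)$ gives $t^L\Delta_L(t)$. Therefore $M(X,L\,|\,Y,L)$ is the
coefficient of $t^L$ in $\Phi(t)$.

In the same way, $M(Y,L'\,|\,X,L')$ is the coefficient of $t^{L'}$ in
\[
\Phi^*(t)=\theta_\zeta\Big(-u+\sum_{l\in Z}(p_l'-p_l)\Big)\,\kappa^*(t),
\]
where $\kappa^*$ has the same properties as $\kappa$. By Lemma
\ref{lemtau}, the number $\tau(M)(A)$ is the coefficient of $t^Z$ in
$(-1)^a\Phi(-t)\Phi^*(t)$. This coefficient can be computed modulo the
ideal generated by the $t_l^2$. Putting $v=\sum_{l\in Z}t_l\,\omega(p_l)$,
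we have, modulo this ideal,
\[
\Phi(-t)\Phi^*(t)\equiv
\theta_\zeta(u-v)\,\theta_\zeta(-u+v)\,\kappa(-t)\kappa^*(t)
=s_\zeta(u-v)\,\kappa(-t)\kappa^*(t).
\]
Hence $\tau(M)(A)$ is the right-hand side of (\ref{eqT}) for
$s=s_\zeta$, with constants $\gamma_L$ independent of $\zeta$ and with
$\gamma_Z=(-1)^{a+c}\kappa(0)\kappa^*(0)\neq0$.

Now $\tau\big((S_\zeta(p_i,p_j))\big)$ is a meromorphic section of
$\omega_C^{\boxtimes n}\otimes\Inv_n$, because in each of its terms
every $p_i$ occurs once as the first and once as the second argument of
the Szeg\H{o} kernel. It has the properties listed in part 2. By what
we just proved, any linear relation among the $s_\zeta$ also holds
among these sections. Since the $s_\zeta$ span $\G$, the formula of
part 1 extends to a linear map on $\G$, and parts 2 and 3 hold for all
$s$ by linearity. \qed

\begin{corollary}\label{corT}
A section $s$ is in $\G(a,m)$ if and only if, for each $c<m$, the form
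$T_s^{2a+c}$ vanishes identically on the tensors of type $(a,c)$. In
particular,
\[
F^n=\{s\in\G : T^k_s=0\text{ for all }k<n\}.
\]
\end{corollary}

{\em Proof :} Since $\gamma_Z\neq0$ in (\ref{eqT}), the first assertion
follows from Lemma \ref{lemmult} part 1 by induction on $m$. The second
follows because $T^k_s$ is determined by its values on the tensors of
type $(a,c)$ with $2a+c=k$. \qed

\begin{lemma}\label{lemhol}
If $s\in F^n$, then $T^n_s$ is holomorphic on $C^n$.
\end{lemma}

{\em Proof :} We may assume $n\geq2$. By symmetry and Hartogs' theorem,
it suffices to work near a general point of the diagonal $p_1=p_2$. Use
the same local coordinate for $p_1$ and $p_2$, and put $t=p_1-p_2$. We
claim that, for every $s\in\G$, the polar part of
$T^n_s(p_1,\dots,p_n)(A_1\otimes\dots\otimes A_n)$ is
\begin{multline*}
\frac{\tr(A_1A_2)}{t^2}\,
T_s^{n-2}(p_3,\dots,p_n)(A_3\otimes\dots\otimes A_n)\\
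-\frac1t\,T_s^{n-1}(p_2,\dots,p_n)
([A_1,A_2]\otimes A_3\otimes\dots\otimes A_n).
\end{multline*}
The lemma follows from this claim and Corollary \ref{corT}.

By linearity we may take $s=s_\zeta$. A permutation $\sigma$ without
fixed points contributes a pole only if $\sigma1=2$ or $\sigma2=1$.
Those which exchange $1$ and $2$ contribute
\[
-S_\zeta(p_1,p_2)S_\zeta(p_2,p_1)\tr(A_1A_2)\,
T_s^{n-2}(p_3,\dots,p_n)(A_3\otimes\dots\otimes A_n).
\]
The function $-S_\zeta(p_1,p_2)S_\zeta(p_2,p_1)-t^{-2}$ has at most a
simple pole and is symmetric in $p_1,p_2$, so it is holomorphic. This
gives the first term.

If $\sigma1=2$ and $\sigma2\neq1$, merging the letters $1$ and $2$
gives a permutation of $n-1$ letters without fixed points and of the
opposite sign. Each such permutation arises once. The merged letter
carries the matrix $A_1A_2$, and the pole is that of
$S_\zeta(p_1,p_2)$, namely $1/t$. The case $\sigma2=1$, $\sigma1\neq2$
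is the same, with $A_2A_1$ and $-1/t$. Together they give the second
term. \qed

\section{Invariant tensors and multiplicities}\label{secinv}

In this section we prove Theorem \ref{thmincl} and Proposition
\ref{propgr}.

\begin{lemma}\label{leminv}
As a representation of $\fS_n$, we have
$\Inv_n=\bigoplus_{\la\in\La_n}[\la]$. If $n=2a+c$, an element of
$\Inv_n$ vanishes on all tensors of type $(a,c)$ if and only if its
component in $[\la]$ is zero for each $\la\in\La_n(c)$.
\end{lemma}

{\em Proof :} The image of $SL_2$ in $GL(\fg)$ is the special
orthogonal group $SO_3$ of the trace form. By Schur--Weyl duality,
\[
(\fg^*)^{\otimes n}=\bigoplus_\la S_\la(\fg^*)\otimes[\la],
\]
where $\la$ runs over the partitions of $n$ with at most three parts.
The $O_3$-invariants of $S_\la(\fg^*)$ have dimension $1$ if all parts
of $\la$ are even, and are zero otherwise (\cite{macdonald} Chapter VII
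Section 3). Applying this to $S_\la(\fg^*)$ and to its twist by the
determinant, we see that the $SO_3$-invariants of $S_\la(\fg^*)$ form a
line $\bC v_\la$ if $\la\in\La_n$, and are zero otherwise. This proves
the first assertion.

Let $\delta_t\in GL(\fg)$ fix $e$ and $f$ and multiply $h$ by $t$. An
element $\varphi$ of $\Inv_n$ vanishes on the tensors of type $(a,c)$
if and only if the coefficient of $t^c$ in $\delta_t^*\varphi$ is zero.
On $v_\la\otimes[\la]$, the operator $\delta_t^*$ acts through the
first factor. So it suffices to show that the coefficient of $t^c$ in
$\delta_t^*v_\la$ is nonzero exactly when $\la\in\La_n(c)$.

Choose an orthonormal basis of $\fg$ whose third vector is proportional
to $h$. Then $\delta_t=\diag(1,1,t)$. The module $S_\la(\fg^*)$ is the
space of polynomial functions of $(u,v,w)\in\fg^3$ spanned by the
products of $\la_1-\la_2$ coordinates $u_i$, of $\la_2-\la_3$ minors
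$m_{ij}=u_iv_j-u_jv_i$, and of $\det(u,v,w)^{\la_3}$ (\cite{fulton}
Section 8.1). Write $\la_1-\la_2=2k$ and $\la_2-\la_3=2l$. The
polynomial
\[
(u_1^2+u_2^2+u_3^2)^k\,(m_{12}^2+m_{13}^2+m_{23}^2)^l\,
\det(u,v,w)^{\la_3}
\]
belongs to this space and is $SO_3$-invariant, so we may take it as
$v_\la$. Then
\[
\delta_t^*v_\la=(u_1^2+u_2^2+t^2u_3^2)^k\,
\big(m_{12}^2+t^2(m_{13}^2+m_{23}^2)\big)^l\;
t^{\la_3}\det(u,v,w)^{\la_3}.
\]
At a general point with real coordinates, the two bracketed expressions
are of the form $\alpha+\beta t^2$ with $\alpha,\beta>0$. So there is no
cancellation, and the exponents of $t$ which occur are exactly
$\la_3,\la_3+2,\dots,\la_3+2k+2l=\la_1$. \qed
\vskip10pt

For $\la\in\La_n$, let $T_s^\la$ be the component of $T_s^n$ in
$[\la]$. By Corollary \ref{corT} and Lemma \ref{leminv},
\begin{equation}\label{eqmain}
\G(a,m)=\{s\in\G : T_s^\la=0\text{ for all }c<m
\text{ and all }\la\in\La_{2a+c}(c)\}.
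\end{equation}
It remains to compare the sets $\La_n(c)$.

\begin{lemma}\label{lemcomb}
Suppose that $n=2a+c=2b+c'$ with $a>b\geq0$ and $c\geq0$. Then
$\La_n(c)$ is not empty, and
\begin{enumerate}
\item $\La_n(c')\subset\La_n(c)$ if and only if $b\leq c+1$,
\item $\La_n(c)\subset\La_n(c')$ if and only if $a\geq c'-1$.
\end{enumerate}
\end{lemma}

{\em Proof :} Note that $c'\geq c+2$, and that $c$, $c'$ and the parts
of the elements of $\La_n$ all have the same parity. Let $\mu$ be the
decreasing rearrangement of $(a,a,c)$ if $a\equiv c\bmod 2$, and of
$(a+1,a-1,c)$ otherwise. Then $\mu\in\La_n(c)$.

1. Suppose that $b\leq c+1$ and $\la\in\La_n(c')$. Then
$\la_1\geq c'>c$ and $2\la_3\leq n-\la_1\leq2b$. So $\la_3\leq c+1$,
hence $\la_3\leq c$ by parity, and $\la\in\La_n(c)$. If instead
$b\geq c+2$, then $n-2c-4\geq c'$, and $(n-2c-4,c+2,c+2)$ belongs to
$\La_n(c')$ but not to $\La_n(c)$.

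2. Suppose that $a\geq c'-1$ and $\la\in\La_n(c)$. Then
$\la_3\leq c<c'$ and $2\la_1\geq n-\la_3\geq2a$. So $\la_1\geq c'-1$,
hence $\la_1\geq c'$ by parity, and $\la\in\La_n(c')$. If instead
$a\leq c'-2$, then $\mu_1\leq\max(a+1,c)<c'$, so $\mu\notin\La_n(c')$.
\qed
\vskip10pt

{\em Proof of Theorem \ref{thmincl} :} 1. We use induction on $a-b$.
Let $s\in\G(a,m)$. By Lemma \ref{lemmult}, we have $s\in\G(a-1,m+1)$.
Hence $s\in\G(b,m'-1)$: this is the same statement if $b=a-1$, and
follows from the induction hypothesis otherwise. Put $n=2a+m-1$. By
(\ref{eqmain}), it remains to see that $T^\la_s=0$ for
$\la\in\La_n(m'-1)$. Since $b\leq m$, Lemma \ref{lemcomb} gives
$\La_n(m'-1)\subset\La_n(m-1)$, and the vanishing follows from
$s\in\G(a,m)$.

2. Let $s\in\G(b,m')$ and $0\leq c<m$. Put $n=2a+c$ and $c'=c+2(a-b)$.
Then $c'<m'$, so $T_s^\la=0$ for $\la\in\La_n(c')$. Since
$a\geq m'-2\geq c'-1$, Lemma \ref{lemcomb} gives
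$\La_n(c)\subset\La_n(c')$. Hence $s\in\G(a,m)$ by (\ref{eqmain}). \qed
\vskip10pt

{\em Proof of Proposition \ref{propgr} :} By Lemma \ref{lemhol},
Proposition \ref{propT} part 2 and the K\"unneth formula, the map
$s\mapsto T^n_s$ sends $F^n$ to
\[
\big(H^0(\omega_C)^{\otimes n}\otimes\Inv_n\big)^{\fS_n}
=\bigoplus_{\la\in\La_n}S_\la H^0(\omega_C).
\]
Its kernel is $F^{n+1}$ by Corollary \ref{corT}. \qed

\section{The general curve}\label{secgen}

In this section we prove Theorems \ref{thmdim} and \ref{thmsharp}. For
$\Sigma\subset\La_n$, put
\[
F^n_\Sigma:=\{s\in F^n : T^\la_s=0\text{ for all }\la\in\Sigma\}.
\]
Codimensions are taken in $\G$. For a partition $\la$ of $k$, the hook
content formula gives
$\dim S_\la\bC^g=\dim[\la]\,g^k/k!+O(g^{k-1})$. The proof of
Proposition \ref{propgr} therefore shows that, for every curve,
\begin{equation}\label{equpper}
\codim F^n=O(g^{n-1}),\qquad
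\codim F^n_\Sigma\leq d(\Sigma)\binom gn+O(g^{n-1}).
\end{equation}
For the lower bound we use rational nodal curves, whose Szeg\H{o}
kernels are given by the usual soliton formulas (compare \cite{mumford}
Chapter IIIb Section 5).

\begin{proposition}\label{proplower}
Let $n\geq2$ and $\Sigma\subset\La_n$. For a general curve of genus
$g\geq n^2+n$,
\[
\codim F^n_\Sigma\geq R:=d(\Sigma)\binom{g-n^2}{n}.
\]
\end{proposition}

{\em Proof :} Let $U\subset\Inv_n^*$ be the space of linear forms which
factor through the projection onto $\bigoplus_{\la\in\Sigma}[\la]$. It
has dimension $d(\Sigma)$. For a Szeg\H{o} kernel $S$ and an $n$-tuple
$p$ of distinct smooth points, write $\tau(S,p)$ for
$\tau\big((S(p_i,p_j))\big)$.

It suffices to find a smooth curve with line bundles
$\xi_1,\dots,\xi_R$ without cohomology, $n$-tuples $p^1,\dots,p^R$ and
forms $\psi_1,\dots,\psi_R\in U$ such that
\begin{equation}\label{eqdet}
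\det\big(\psi_k(\tau(S_{\xi_i},p^k))\big)_{1\leq i,k\leq R}\neq0 .
\end{equation}
Indeed, by Proposition \ref{propT} part 1, the $R$ linear forms
$s\mapsto\psi_k(T^n_s(p^k))$ on $\G$ are then independent, and they
vanish on $F^n_\Sigma$.

Condition (\ref{eqdet}) is Zariski open in families of smooth or nodal
curves equipped with these data. Smooth points of a fiber extend to
sections of the family after an \'etale base change. So do line
bundles, since they are associated to divisors supported at smooth
points. Hence, if (\ref{eqdet}) holds on one irreducible nodal curve of
genus $g$, it holds for suitable data on a general smooth curve of
genus $g$. We now construct such a nodal curve.

{\em The kernels.} Choose general points
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g\in\bC$ and let $C_0$ be the
curve obtained from $\bP^1$ by identifying $\alpha_j$ with $\beta_j$
for all $j$. For $q\in(\bC^*)^g$, let $\xi_q$ be the line bundle of
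degree $g-1$ on $C_0$ whose local sections are the rational functions
$\varphi$ with at most simple poles at the $\alpha_j$, no other poles
and a zero at $\infty$, such that
$\Res_{\alpha_j}\varphi=-q_j\,\varphi(\beta_j)$. Put
\[
Q=\diag(q_1,\dots,q_g),\qquad
N=\Big(\frac1{\beta_j-\alpha_k}\Big)_{j,k},\qquad
W=N(1+QN)^{-1}.
\]
We take $q$ in a small polydisc around $0$, on which $1+QN$ is
invertible. A global section of $\xi_q$ has the form
$\sum_jr_j/(x-\alpha_j)$ with $(1+QN)r=0$, so $\xi_q$ has no
cohomology. Its Szeg\H{o} kernel is
\[
S_q(x,y)=\Big(\frac1{x-y}+\sum_{j=1}^g\frac{r_j(y)}{x-\alpha_j}\Big)dy,
\qquad
(1+QN)\,r(y)=-Q\Big(\frac1{\beta_j-y}\Big)_j .
\]
In particular, $r_j(y)$ is holomorphic at $y=\alpha_k$, with value
\[
r_j(\alpha_k)=-\big((1+QN)^{-1}QN\big)_{jk}=-q_jW_{jk}.
\]

Let $J=\{j_1<\dots<j_n\}$ be a subset of $\{n^2+1,\dots,g\}$. Let $W_J$
be the corresponding principal submatrix of $W$, and put
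$q^J=\prod_{j\in J}q_j$. For $i\neq k$, the product
$(p_i-\alpha_{j_i})S_q(p_i,p_k)$ is holomorphic near
$(\alpha_{j_i},\alpha_{j_k})$. Therefore
\begin{equation}\label{eqres}
\Res_{p_1=\alpha_{j_1}}\cdots\Res_{p_n=\alpha_{j_n}}\tau(S_q,p)
=(-1)^nq^J\,\tau(W_J).
\end{equation}

{\em Independence of the residues.} We claim that the $R$ functions
$q\mapsto q^J\psi(\tau(W_J))$, where $J$ runs over these subsets and
$\psi$ over a basis of $U$, are linearly independent. They are
holomorphic on the whole polydisc. Suppose that
\[
\sum_Jq^J\psi_J(\tau(W_J))=0,\qquad\psi_J\in U,
\]
and fix $J$. Set $q_j=0$ for all $j>n^2$ outside $J$. Only the term of
index $J$ remains. Divide it by $q^J$, and then set $q_j=0$ for
$j\in J$. We obtain $\psi_J(\tau(W_J))=0$ identically in
$q_1,\dots,q_{n^2}$. For $l\leq n^2$, we have at $q=0$
\[
\frac{\partial W_J}{\partial q_l}
=-\Big(\frac1{(\beta_j-\alpha_l)(\beta_l-\alpha_k)}\Big)_{j,k\in J}.
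\]
The vectors $(1/(\beta_j-\alpha))_{j\in J}$ span $\bC^n$ as $\alpha$
varies, because their entries have distinct poles. The same is true of
the vectors $(1/(\beta-\alpha_k))_{k\in J}$ as $\beta$ varies. So their
tensor products span the space of $n\times n$ matrices. Since the
$\alpha_l,\beta_l$ are general, the $n^2$ derivatives above form a
basis of this space. Hence $W_J$ fills an open set of matrices as
$q_1,\dots,q_{n^2}$ vary, and the polynomial $M\mapsto\psi_J(\tau(M))$
is zero. By Lemma \ref{lemtau} part 1, we have $\psi_J=0$. This proves
the claim.

{\em Conclusion.} By the claim, there are points $q^{(1)},\dots,q^{(R)}$
of the polydisc, with nonzero coordinates, at which the values of these
$R$ functions form an invertible matrix. By (\ref{eqres}), each of
these functions is a contour integral of $\psi(\tau(S_q,p))$ in $p$.
Hence the vectors
\[
\big(\psi(\tau(S_{q^{(i)}},p))\big)_{1\leq i\leq R}
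\]
span $\bC^R$ as $\psi$ and $p$ vary. Choosing a basis among them gives
(\ref{eqdet}) on $C_0$. \qed
\vskip10pt

Together with (\ref{equpper}), this shows that, for a general curve,
\begin{equation}\label{eqasym}
\codim F^n_\Sigma=d(\Sigma)\binom gn+O(g^{n-1}).
\end{equation}
This also holds for $n=0$, where $T^0_s=s(0)$, and for $n=1$, where
$\La_1$ is empty.
\vskip10pt

{\em Proof of Theorem \ref{thmdim} :} By (\ref{eqmain}) and Corollary
\ref{corT}, we have
\begin{equation}\label{eqcap}
\G(a,m)\cap F^n=F^n_{\La_n(m-1)} .
\end{equation}
Intersecting with $F^n$ changes a codimension by at most
$\codim F^n=O(g^{n-1})$. So the first assertion follows from
(\ref{eqasym}).

For $m=1$, the set $\La_{2a}(0)$ consists of the partitions
$(2a-j,j,0)$ with $j\leq a$ even, and the corresponding representation
has dimension $\binom{2a}{j}-\binom{2a}{j-1}$. If $j_0$ is the even
element of $\{a-1,a\}$, then
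\[
d(\La_{2a}(0))=\sum_{i=0}^{j_0}(-1)^i\binom{2a}{i}
=\binom{2a-1}{j_0}=\frac12\binom{2a}{a}.
\]
The span of the image of $C_a-C_a$ has dimension $\codim\G(a,1)-1$,
which gives the second assertion. \qed
\vskip10pt

{\em Proof of Theorem \ref{thmsharp} :} 1. The pairs being distinct, we
have $a>b$. Put $n=2a+m-1=2b+m'-1$, $\Sigma=\La_n(m-1)$ and
$\Sigma'=\La_n(m'-1)$. By (\ref{eqcap}) and (\ref{eqasym}), the
codimensions of $\G(a,m)$, of $\G(b,m')$ and of their intersection are,
up to $O(g^{n-1})$,
\[
d(\Sigma)\binom gn,\qquad d(\Sigma')\binom gn,\qquad
d(\Sigma\cup\Sigma')\binom gn .
\]
If $b>m$, then $\Sigma'\not\subset\Sigma$ by Lemma \ref{lemcomb}. So,
for large $g$, the intersection is strictly smaller than $\G(a,m)$. If
$a<m'-2$, then $\Sigma\not\subset\Sigma'$ by the same lemma. So, for
large $g$, the intersection is strictly smaller than $\G(b,m')$.

2. Replace any pair $(0,2j)$ by $(0,2j-1)$. We may assume that the two
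pairs are still distinct. The leading coefficients given by Theorem
\ref{thmdim} for the two spaces are then positive. Indeed,
$\La_{2a+c}(c)$ is not empty for $a\geq1$ by Lemma \ref{lemcomb}, and it
contains $(c,0,0)$ for $a=0$ and $c$ even. For large $g$, the equality
$\G(a,m)=\G(b,m')$ therefore forces $2a+m=2b+m'$. Hence $j:=a-b$ is
positive and $m'=m+2j$. By part 1, we have $b\leq m$ and $a\geq m'-2$,
that is,
\[
a-j\leq m\leq a-2j+2 .
\]
So either $j=1$ and $m\in\{a-1,a\}$, or $j=2$ and $m=a-2$. These are
the three series of Corollary \ref{corequiv}. \qed

\end{document}
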